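\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\AT}[1]{\ensuremath{A_T^{(#1)}}}
\newcommand{\C}[1]{\mathcal{C}_{#1}}
\newcommand{\Cp}[1]{\mathcal{C}'_{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\decay}{\ensuremath{\bar B_d\to\bar K^{*0}\mu^+\mu^-}}

\title{The $K^*$ helicity asymmetry and right-handed currents\\
from $S$--$P$ interference in $\bar B_d\to K^-\pi^+\mu^+\mu^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The helicity asymmetry \AT{1} of \decay\ has been regarded as unmeasurable
without lepton polarimetry. We express it in closed form through unpolarized
angular coefficients, using $S$--$P$ interference in two bins of the $K\pi$
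mass and no parametrization of either lineshape. The same coefficients give an
observable for the complex ratio $\Cp{10}/\C{10}$ in which the non-local
hadronic amplitudes cancel to all orders, and they give the ratio of vector to
axial amplitude for each $K^*$ polarization without form factor input.
\end{abstract}

\section{Introduction}

After two runs of the LHC, the angular distribution of \decay\ deviates from
Standard Model (SM) predictions at about four standard deviations
\cite{LHCb25,LHCb26}. Whether this signals new physics (NP) is disputed,
because non-local hadronic amplitudes can imitate a shift of the Wilson
coefficients \cite{ACS,BIT}. The search for right-handed currents has the same
difficulty. Its standard null tests, \AT{2} and $P_3$, are linear in a
non-local amplitude of positive helicity \cite{JMC,ACS}.

The method behind these observables was set out in Refs.~\cite{Hurth,Egede08}.
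One identifies the transformations of the spin amplitudes that preserve the
distribution, and then forms invariant ratios in which the soft form factors
drop out. Two limitations were found there. The non-factorizable $\Lambda/m_b$
corrections do not cancel. And the asymmetry \AT{1} between the two transverse
$K^*$ helicities \cite{Melikhov,KM}, which measures the rate of wrong-helicity
mesons directly, is not invariant. It was concluded that neither LHCb nor a
Super-$B$ factory can measure it.

In this letter we address both limitations. We reconstruct the six $K^*$
amplitudes, up to two phases, from the unpolarized five-fold distribution, and
obtain an explicit formula for \AT{1}. We then isolate the axial lepton
current, to which the non-local amplitudes do not contribute.

The complete symmetry group of the massless $P$-wave distribution, $U(2)$, was
found in Ref.~\cite{Egede10}, and a basis of invariants in Ref.~\cite{MMRV}.
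The group survives the addition of a mass-integrated $S$ wave \cite{HM}.
Accordingly, the recent LHCb amplitude measurement sets four amplitude
components to zero by convention \cite{LHCb26}.

The work closest to ours is that of Alguer\'o et al.\ \cite{Alguero}. They
showed that, for given $S$- and $P$-wave lineshapes, only two phase rotations
remain as continuous symmetries of the distribution differential in the $K\pi$
mass. For known lineshapes this already removes the continuous obstruction to
measuring \AT{1}, although to our knowledge that consequence has not been
drawn. LHCb has measured their interference coefficients, with the $S$-wave
lineshape as the dominant systematic uncertainty \cite{LHCb25}. Our inversion
goes further in three respects: it is explicit, it excludes discrete
ambiguities, and it holds for unknown lineshapes.

The idea of using the motion of the $S$--$P$ phase is due to BaBar, who
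resolved a twofold ambiguity in $B\to J/\psi K\pi$ with it \cite{BaBar}.
Relations among $P$-wave observables that hold for arbitrary non-local terms
were derived for the SM operators in Ref.~\cite{MSD}. Another way of
separating right-handed currents from long-distance effects uses a second decay
mode, into the parity partner of the $K^*$ \cite{GZ}.

\section{QCD factorization and the axial current}

We allow complex coefficients for $\mathcal O_{7,9,10}$ and their
chirality-flipped partners, and include all four-quark and chromomagnetic
operators. We assume that there are no scalar or tensor lepton currents, and
work to lowest order in $\alpha_{\rm em}$. The spin amplitudes, labelled by
$i=\|,\perp,0$ and by the lepton chirality, are then
\begin{equation}\label{va}
A_{iL,R}=v_i\mp a_i,\qquad
a_\perp=(\C{10}+\Cp{10})F_\perp,\qquad
a_{\|,0}=(\C{10}-\Cp{10})F_{\|,0}.
\end{equation}
The hadronic operators reach the lepton pair through a photon, so they
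contribute only to the vector amplitudes $v_i$. We treat the $v_i$ as
{\it arbitrary} complex functions of the dilepton mass squared $q^2$. The $F_i$
are local form factors, and by time-reversal invariance their ratios are real.
With the conventions of Ref.~\cite{Egede10},
\begin{align}
x&\equiv\frac{a_0}{a_\|}
 =\frac{4\sqrt2\,m_Bm_{K^*}}{\sqrt{q^2}\,(m_B+m_{K^*})}\frac{A_{12}}{A_1},
 \label{xdef}\\
r&\equiv\frac{a_\perp}{a_\|}
 =-\omega\,\frac{\C{10}+\Cp{10}}{\C{10}-\Cp{10}},\qquad
 \omega=\frac{\lambda^{1/2}(m_B^2,m_{K^*}^2,q^2)}{(m_B+m_{K^*})^2}\,
 \frac{V}{A_1}.\label{rdef}
\end{align}
Here $\lambda$ is the K\"all\'en function, and $V$, $A_1$, $A_{12}$ are the
usual $B\to K^*$ form factors. At large recoil $\omega=1+O(\Lambda/m_b)$,
without corrections in $\alpha_s$ \cite{helicity}. The ratio $x$ has no such
protection, since it involves both soft form factors.

We also define $R_i=v_i/a_i$. At leading order in QCD factorization
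\cite{Charles,BFS}, with effective Wilson coefficients,
\begin{equation}\label{RLO}
R_{\perp,\|}=\frac{\C9\pm\Cp9+\frac{2m_bm_B}{q^2}(\C7\pm\Cp7)}{\C{10}\pm\Cp{10}},
\qquad
R_0=\frac{\C9-\Cp9+\frac{2m_b}{m_B}(\C7-\Cp7)}{\C{10}-\Cp{10}}.
\end{equation}
Equation~(\ref{RLO}) is used below for interpretation and to choose one sign.
None of our identities depends on it.

\section{Theoretical preliminaries}

We fix $q^2$ and let $s=m_{K\pi}^2$ run over a window around the $K^*(892)$.
The window is split at the peak into an upper bin $(>)$ and a lower bin $(<)$.
We make four assumptions.

[{\bf Partial waves:}] Only the $S$ and $P$ waves contribute.
[{\bf P-wave shape:}] The $P$-wave amplitudes are $g(s)A_{iL,R}$, with one
unknown function $g$, normalized by $\int|g|^2ds=1$.
[{\bf S-wave shape:}] The $S$-wave amplitudes are
$S_{L,R}(s)=h(s)\hat S_{L,R}$, with one unknown function $h$, and
$\hat S_L,\hat S_R$ are not both zero.
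[{\bf Causality:}] The phase $\delta=\arg g-\arg h$ satisfies
$0<\delta(s_>)-\delta(s_<)<\pi$ for $s_>$ in the upper bin and $s_<$ in the
lower bin.

The first three are also made in Refs.~\cite{Alguero,LHCb25}, where $g$ and $h$
are in addition taken to be known. The fourth expresses the forward motion of a
resonant phase \cite{Wigner,BaBar}. The two shape assumptions are relaxed
below. In the main text the leptons are massless; the appendix shows that the
reconstruction also holds exactly for $m_\mu\neq0$.

The distribution is
\begin{equation}
\frac{d^5\Gamma}{dq^2\,ds\,d\cos\theta_l\,d\cos\theta_K\,d\phi}
=\frac{9}{32\pi}\,I ,
\end{equation}
with
\begin{align}\label{Idef}
I={}&I_1+I_2\cos2\theta_l+I_3\sin^2\theta_l\cos2\phi
   +I_4\sin2\theta_l\cos\phi+I_5\sin\theta_l\cos\phi\nonumber\\
  &+I_6\cos\theta_l+I_7\sin\theta_l\sin\phi
   +I_8\sin2\theta_l\sin\phi+I_9\sin^2\theta_l\sin2\phi .
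\end{align}
The dependence on $\theta_K$ defines the coefficients that we need:
\begin{align}\label{Jdef}
I_1+I_2&=|g|^2J_T\sin^2\theta_K, &&\nonumber\\
I_k&=|g|^2J_k\sin^2\theta_K &&(k=3,6,9),\nonumber\\
I_k&=|g|^2J_k\sin2\theta_K+2\tilde J_k(s)\sin\theta_K &&(k=4,5,7,8).
\end{align}
Their expressions in terms of amplitudes are listed in the appendix. The $J_k$
are angular moments integrated over the whole window. The $\tilde J_k$ describe
the $S$--$P$ interference, and we integrate them over each bin separately.
Neither operation requires $g$ or $h$.

We arrange the measured numbers as
\begin{equation}\label{Gy}
G=\begin{pmatrix}\frac12J_T-J_3&\frac12J_6-iJ_9\\[2pt]
                 \frac12J_6+iJ_9&\frac12J_T+J_3\end{pmatrix},\qquad
y=\frac1{\sqrt2}\begin{pmatrix}2J_4-iJ_7\\ J_5-2iJ_8\end{pmatrix}.
\end{equation}
The vector $z(s)$ is defined like $y$ with $J_k\to\tilde J_k(s)$, and $z_>$,
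$z_<$ are its integrals over the two bins. As in Ref.~\cite{Egede10}, we pair
the left-handed amplitudes with the conjugates of the right-handed ones:
\begin{equation}
u_L=\begin{pmatrix}A_{\|L}\\A_{\perp L}\end{pmatrix},\qquad
u_R=\begin{pmatrix}A_{\|R}^*\\-A_{\perp R}^*\end{pmatrix},\qquad
M=(u_L,u_R).
\end{equation}
Equations~(\ref{Jamp}) then read
\begin{equation}\label{gram}
G=MM^\dagger,\qquad
y=M\begin{pmatrix}A_{0L}^*\\A_{0R}\end{pmatrix},\qquad
z_\gtrless=M\begin{pmatrix}c_{\gtrless L}^*\\c_{\gtrless R}\end{pmatrix},
\qquad c_{\gtrless L,R}=\int_\gtrless g^*S_{L,R}\,ds .
\end{equation}
We assume $\det G\neq0$. In terms of the helicity amplitudes
$H_\pm=(A_\|\pm A_\perp)/\sqrt2$, this says
$H_{+L}H_{+R}^*\neq H_{-L}H_{-R}^*$.

\section{Construction of theoretically clean observables}

The $P$ wave gives the sum $G=u_Lu_L^\dagger+u_Ru_R^\dagger$. What is missing
is the difference
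\begin{equation}
D=u_Lu_L^\dagger-u_Ru_R^\dagger=M\sigma_3M^\dagger ,
\end{equation}
where the $\sigma_j$ are the Pauli matrices. With
$\Gamma_\pm=|H_{\pm L}|^2+|H_{\pm R}|^2$, the helicity asymmetry is
\begin{equation}\label{AT1def}
\AT1=\frac{\Gamma_--\Gamma_+}{\Gamma_-+\Gamma_+}=-\frac{\tr(\sigma_1D)}{J_T}.
\end{equation}

The $U(2)$ symmetry acts as $M\to MU$. It replaces $D$ by
$M(\vec n\cdot\vec\sigma)M^\dagger$, where $\vec n$ is any unit vector, so the
$P$-wave ambiguity is a sphere. On this sphere \AT1 equals $\vec b\cdot\vec n$,
with $b_j=-\tr(\sigma_jM^\dagger\sigma_1M)/J_T$. The matrix
$M^\dagger\sigma_1M$ has trace $J_6$ and determinant $-\det G$. Hence
\begin{equation}\label{Bdef}
|\vec b|=\frac{\sqrt{J_6^2+4\det G}}{J_T}=\sqrt{1-P_1^2-4P_3^2}\equiv B,
\end{equation}
where $P_1=\AT2=2J_3/J_T$ and $P_3=-J_9/J_T$. The $P$ wave therefore allows
exactly the values $|\AT1|\le B$. This is the Stokes inequality of optics, and
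it makes the no-go statement of Refs.~\cite{Hurth,Egede08} quantitative.

A single bin in $s$ does not help, because its vector $z$ transforms like $y$.
Two bins do. We form the Hermitian matrix and the two numbers
\begin{equation}\label{Kdef}
K=\frac{z_>z_<^\dagger-z_<z_>^\dagger}{2i},\qquad
t=\tr(G^{-1}K),\qquad d=\frac{\det K}{\det G}.
\end{equation}
By Eq.~(\ref{gram}), $K=MkM^\dagger$ with
\begin{equation}\label{ksmall}
k_{11}=\im(c_{>L}^*c_{<L}),\qquad
k_{22}=-\im(c_{>R}^*c_{<R}),\qquad
k_{12}=\frac{(c_{>L}c_{<R}-c_{<L}c_{>R})^*}{2i}.
\end{equation}
Write $k=k_0+\vec k\cdot\vec\sigma$. Since $G^{-1}K$ is similar to $k$, we have
$t=2k_0$ and $d=k_0^2-|\vec k|^2$. For $\vec k\ne0$ it follows that
\begin{equation}\label{general}
\frac{2K-tG}{\sqrt{t^2-4d}}
=M\,\frac{\vec k\cdot\vec\sigma}{|\vec k|}\,M^\dagger .
\end{equation}
So far the $S$ wave was arbitrary.

Now let $c_{\gtrless L,R}=f_\gtrless\hat S_{L,R}$, with
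$f_\gtrless=\int_\gtrless g^*h\,ds$. Then $k_{12}=0$ and
\begin{equation}
k=\kappa\,{\rm diag}\big(|\hat S_L|^2,-|\hat S_R|^2\big),\qquad
\kappa=\im(f_>^*f_<).
\end{equation}
The causality assumption gives
\begin{equation}
\kappa=\int_>\!ds\int_<\!ds'\,|gh|(s)\,|gh|(s')\,
\sin[\delta(s)-\delta(s')]>0 .
\end{equation}
Thus $\vec k$ points along the positive third axis, and
\begin{equation}\label{main}
D=\frac{2K-tG}{\sqrt{t^2-4d}}\,.
\end{equation}
The lineshapes and the $S$-wave amplitudes have all cancelled. The formula
remains valid when one of $\hat S_L,\hat S_R$ vanishes. This matters because
$\hat S_R$ is small in the SM, where $\C9\approx-\C{10}$.

From $u_Lu_L^\dagger=(G+D)/2$ and $u_Ru_R^\dagger=(G-D)/2$ we obtain $u_L$ and
$u_R$, each up to a phase. The longitudinal amplitudes then follow from
$M^{-1}y$. Consequently, {\it two sets of $K^*$ amplitudes that satisfy our
assumptions and give the same distribution differ only by one left-handed and
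one right-handed phase, even if their lineshapes differ.} In particular, all
the bilinears
\begin{equation}\label{SD}
\Sigma_{ij}=A_{iL}A_{jL}^*+A_{iR}A_{jR}^*,\qquad
\Delta_{ij}=A_{iL}A_{jL}^*-A_{iR}A_{jR}^*
\end{equation}
are observables. They are given explicitly in Eq.~(\ref{table}).

It remains to separate $v_i$ from $a_i$. Inserting Eq.~(\ref{va}),
\begin{equation}\label{SDva}
\Sigma_{ij}=2a_ia_j^*(1+R_iR_j^*),\qquad
\Delta_{ij}=-2a_ia_j^*(R_i+R_j^*).
\end{equation}
Since $x$ is real, the quantity $p=2x|a_\||^2\re(R_\|-R_0)$ obeys
\begin{equation}\label{p}
p^2=(\re\Delta_{\|0})^2-\Delta_{00}\Delta_{\|\|},\qquad
\re\Delta_{\|0}+p=-4x|a_\||^2\re R_0 .
\end{equation}
Also $\Delta_{00}=-4x^2|a_\||^2\re R_0$. For $\re R_0\ne0$ the data therefore
determine the form factor ratio,
\begin{equation}\label{xmeas}
x=\frac{\Delta_{00}}{\re\Delta_{\|0}+p}\,,
\end{equation}
once the sign of $p$ is chosen. With this $x$, Eq.~(\ref{SDva}) gives
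\begin{align}\label{XY}
Y_i&\equiv\Delta_{i0}-x\Delta_{i\|}=2x\,a_ia_\|^*\,(R_\|-R_0)^*,\nonumber\\
X_i&\equiv\Sigma_{i0}-x\Sigma_{i\|}=-R_i\,Y_i .
\end{align}
The $Y_i$ are the axial amplitudes times one common factor. That factor
contains all the dependence on the vector amplitudes, and it is nonzero for
$R_\|\neq R_0$.

The sign of $p$ is set by the photon pole. For $\C7=-0.30$, $\C{10}=-4.2$ and
$m_b=4.8\,$GeV, Eq.~(\ref{RLO}) gives $R_\|-R_0=0.13\,(m_B^2/q^2-1)$. This
falls from $3.5$ to $0.5$ between $1$ and $6\,{\rm GeV}^2$. Reversing its sign
would take a polarization-dependent shift of $\C9$ by about two units or more,
so we choose $p>0$. One can also avoid this choice. The other sign yields
$x\,\re R_0/\re R_\|$ in place of $x$, and a calculation of Eq.~(\ref{xdef})
only has to be accurate enough to tell the two values apart.

\section{Results}

Our first result is that \AT1 is measurable. Equations~(\ref{AT1def}) and
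(\ref{main}) give
\begin{equation}\label{AT1}
\AT1=\frac{t\,J_6-4\re K_{12}}{J_T\sqrt{t^2-4d}}\,.
\end{equation}
Only unpolarized angular moments appear on the right. The same holds for the
lepton chirality asymmetry, $\sum_i\Delta_{ii}/\sum_i\Sigma_{ii}$. The argument
of Refs.~\cite{Hurth,Egede08} is correct for the $P$ wave alone, but its
conclusion does not extend to the $K\pi$ final state that is observed.

The new information is easy to identify. With
$v_\pm=(v_\|\pm v_\perp)/\sqrt2$, and likewise $a_\pm$, the observables $P_1$
and $P_3$ measure the single overlap $v_+v_-^*+a_+a_-^*$. They vanish for any
right-handed contribution orthogonal to $(v_-,a_-)$. In contrast, $1-\AT1$ is
proportional to $|v_+|^2+|a_+|^2$ and has no blind direction. As a check, take
$A_{iL}=A_{iR}$, as in $B\to J/\psi K\pi$. Then $\AT1=\pm B$, and
Eq.~(\ref{AT1}) reduces to the choice of sign made in Ref.~\cite{BaBar}.

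The second result is the axial asymmetry
\begin{equation}\label{ATA}
\AT A\equiv\frac{Y_\perp+Y_\|}{Y_\perp-Y_\|}
=\frac{\Cp{10}-\epsilon\,\C{10}}{\C{10}-\epsilon\,\Cp{10}},\qquad
\epsilon=\frac{1-\omega}{1+\omega},
\end{equation}
which follows from $Y_\perp/Y_\|=r$ and Eq.~(\ref{rdef}). It is a complex
observable, linear in a small $\Cp{10}$. It does not depend on
$\C7^{(\prime)}$, on $\C9^{(\prime)}$, on the tensor and longitudinal form
factors, or on the non-local amplitudes. Under the assumptions of Sections~2
and~3 this holds to all orders in $\alpha_s$ and $\Lambda/m_b$. The only
hadronic input left is the local ratio $V/A_1$, through
$\epsilon=O(\Lambda/m_b)$. The phase of $-Y_\perp/Y_\|$ is that of
$(\C{10}+\Cp{10})/(\C{10}-\Cp{10})$ and does not need even this ratio.

The third result is
\begin{equation}\label{Rmeas}
R_i=-X_i/Y_i,\qquad i=\|,\perp,0 .
\end{equation}
Without right-handed currents, $\C{10}R_i$ is the effective $\C9$ of
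polarization $i$, including the dipole and non-local terms. Present extractions
of polarization-dependent values of $\C9$ use calculated form factors
\cite{BIT}. Equation~(\ref{Rmeas}) gives the real and imaginary parts of each
$R_i$ without them, although it does not by itself separate a shift of $\C9$
from a charm loop. In addition, Eq.~(\ref{xmeas}) measures $A_{12}/A_1$
independently of the Wilson coefficients.

No function of the massless $P$-wave coefficients can replace \AT A or $R_i$.
To see this, take real amplitudes and apply the $L\leftrightarrow R$ rotation
of Ref.~\cite{Hurth} by a small angle $\theta$. The amplitudes stay real, so
they remain of the form (\ref{va}), and the $J_k$ are unchanged. However,
\begin{equation}
r\to r\,\frac{1-R_\perp\tan\theta}{1+R_\|\tan\theta},\qquad
x\to x\,\frac{1+R_0\tan\theta}{1+R_\|\tan\theta},\qquad
R_{\|,0}\to\frac{R_{\|,0}-\tan\theta}{1+R_{\|,0}\tan\theta},
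\end{equation}
and $R_\perp$ transforms like $R_\|$ with $\theta\to-\theta$. The ratio $r$ is
invariant only if $R_\perp+R_\|=0$, which is the zero of the forward-backward
asymmetry. Elsewhere a $P$-wave determination of $r$ needs further input, such
as the value of $x$.

The effect of the $S$-wave shape assumption can be stated exactly. For
arbitrary $S_L(s)$ and $S_R(s)$, Eq.~(\ref{general}) shows that our formula
selects a point on the sphere at an angle $\vartheta$ from the true one. By
Eq.~(\ref{ksmall}),
\begin{equation}\label{tilt}
\tan\vartheta=\frac{|c_{>L}c_{<R}-c_{<L}c_{>R}|}
{\im(c_{>L}^*c_{<L})+\im(c_{>R}^*c_{<R})},\qquad
\bigg|\arccos\frac{A^{(1)}_{T,\rm meas}}{B}-\arccos\frac{\AT1}{B}\bigg|
\le\vartheta ,
\end{equation}
where the inequality is the triangle inequality on the sphere. The numerator is
proportional to the change of the ratio $c_R/c_L$ between the two bins. Near
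$\AT1=B$, as in the SM, the resulting error in \AT1 is of second order in
$\vartheta$; for \AT A it is in general of first order.

Both shape assumptions can also be dropped altogether. We show in the appendix
that, if the amplitudes continue analytically to the $K^*$ pole, the
distribution fixes $H_{+L}/H_{-L}$ and $H_{+R}/H_{-R}$ at the pole. It then
also fixes $r$, with $x$ as an input. This is a uniqueness statement, and we do
not claim that the continuation is numerically stable.

Experiments average over bins in $q^2$. Our formulae are smooth in the measured
coefficients wherever $\det G$, $t^2-4d$, $p$ and the denominators do not
vanish. For smooth amplitudes, bin averages therefore reproduce the values at
the bin centre up to terms quadratic in the bin width. For \AT1 and known
lineshapes, Eq.~(\ref{interval}) gives a rigorous interval for bins of any
width.

Finally, we comment on the size of the effect. Relative to the rate, the
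interference terms are of order $\sqrt{F_SF_T/3}$ times the overlap of the
lineshapes. For an $S$-wave fraction $F_S\approx0.1$ \cite{LHCb16} and a
transverse fraction $F_T\approx0.3$, this square root is $0.1$. The
coefficients of $\re(g^*h)$ and $\im(g^*h)$ measured in Ref.~\cite{LHCb25} can
be used in place of $z_>$ and $z_<$, after translating the angular conventions
and neglecting CP violation; they correspond to $(f_>,f_<)=(1,i)$. The
inversion is poorly conditioned near $q^2\approx2\,{\rm GeV}^2$, where $H_{-L}$
and hence $\det G$ are small. We have not fitted data or simulated the
experimental sensitivity.

\section{Summary}

The $S$--$P$ interference above and below the $K^*$ peak fixes the
transversity amplitudes of \decay\ up to two phases, with no parametrization of
the lineshapes. The asymmetry \AT1, previously considered inaccessible, is
given by Eq.~(\ref{AT1}). The axial asymmetry \AT A determines the complex
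ratio $\Cp{10}/\C{10}$ from the single form factor ratio $V/A_1$, and the
non-local corrections that limit \AT2, \AT3 and \AT4 cancel in it. The ratios
of vector to axial amplitudes are measurable without form factors. A
sensitivity study for the LHCb upgrades is the natural next step.

\section*{Appendix}

{\bf Distribution functions.} Let $\eta_L=1$, $\eta_R=-1$ and
$B_\chi=gA_{0\chi}\cos\theta_K+S_\chi$ for $\chi=L,R$. For massless leptons,
\begin{align}
I=\sum_{\chi}\Big|\sqrt2B_\chi\sin\theta_l+g\sin\theta_K\big[
&A_{\|\chi}(\cos\theta_l\cos\phi+i\eta_\chi\sin\phi)\nonumber\\
&+A_{\perp\chi}(\eta_\chi\cos\phi+i\cos\theta_l\sin\phi)\big]\Big|^2 .
\label{square}
\end{align}
Expanding the square gives Eqs.~(\ref{Idef}) and (\ref{Jdef}) with
\begin{align}\label{Jamp}
J_T&=\Sigma_{\|\|}+\Sigma_{\perp\perp},&
J_3&=\tfrac12(\Sigma_{\perp\perp}-\Sigma_{\|\|}),\nonumber\\
J_4&=\tfrac1{\sqrt2}\re\Sigma_{0\|},&
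J_5&=\sqrt2\re\Delta_{0\perp},\nonumber\\
J_6&=2\re\Delta_{\|\perp},&
J_7&=\sqrt2\im\Delta_{0\|},\nonumber\\
J_8&=\tfrac1{\sqrt2}\im\Sigma_{0\perp},&
J_9&=\im\Sigma_{\perp\|},
\end{align}
in agreement with Refs.~\cite{Hurth,Egede10}. The $\tilde J_k$ follow from
$J_k$ by the replacement $A_{0\chi}\to g^*S_\chi$. They agree with those of
Ref.~\cite{Alguero} up to a common normalization, which cancels in
Eq.~(\ref{main}). The orientation of $\phi$ must be the one for which
Eq.~(\ref{square}) holds; the opposite choice reverses the sign of
Eq.~(\ref{AT1}).

\medskip
{\bf Bilinears.} Since $DG^{-1}=M\sigma_3M^{-1}$, the vector $y'=DG^{-1}y$
equals $u_LA_{0L}^*-u_RA_{0R}$. Comparing components with Eq.~(\ref{SD}),
\begin{align}\label{table}
\Sigma_{\|\|}&=G_{11}, & \Delta_{\|\|}&=D_{11},\nonumber\\
\Sigma_{\perp\perp}&=G_{22}, & \Delta_{\perp\perp}&=D_{22},\nonumber\\
\Sigma_{\perp\|}&=\re D_{21}+i\im G_{21}, &
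\Delta_{\perp\|}&=\re G_{21}+i\im D_{21},\nonumber\\
\Sigma_{\|0}&=\re y_1+i\im y_1', &
\Delta_{\|0}&=\re y_1'+i\im y_1,\nonumber\\
\Sigma_{\perp0}&=\re y_2'+i\im y_2, &
\Delta_{\perp0}&=\re y_2+i\im y_2',\nonumber\\
\Sigma_{00}&=y^\dagger G^{-1}y, & \Delta_{00}&=y^\dagger G^{-1}y'.
\end{align}
The remaining entries follow from Hermiticity.

\medskip
{\bf Muon mass.} Let $\beta^2=1-4m_\mu^2/q^2$. The functions $I_{2,3,4,8,9}$
acquire a factor $\beta^2$, and $I_{5,6,7}$ a factor $\beta$. All other mass
terms enter only $I_1$ \cite{Egede10,Alguero}. After dividing out these
factors, $y$, $z$ and the traceless part of $\mathcal G=|g|^2G$ are measured as
before. The trace $\tau$ of $\mathcal G$ must now be found without $I_1$. From
$z=gS_L^*u_L+g^*S_Ru_R$ we have
$z^\dagger\mathcal G^{-1}z=|S_L|^2+|S_R|^2$, and so
\begin{equation}
\beta^{-2}I_2\big|_{\theta_K=\pi/2}
=\frac\tau4-|S_L|^2-|S_R|^2=\frac\tau4-z^\dagger\mathcal G^{-1}z .
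\end{equation}
The right side is strictly increasing in $\tau$ on the half-line where
$\mathcal G$ is positive definite. It therefore fixes $\tau$ uniquely at each
$s$, and the reconstruction proceeds unchanged.

\medskip
{\bf Finite bins.} Let $\langle\cdot\rangle$ be the average over a bin in
$q^2$, and define $\langle\AT1\rangle=-2\re\langle D_{12}\rangle/\langle
J_T\rangle$. Suppose that $g$ and $h$ are known and independent of $q^2$. Then
$\langle z_\gtrless\rangle=f_\gtrless^*w_L+f_\gtrless w_R$ can be solved for
$w_L=\langle\hat S_L^*u_L\rangle$ and $w_R=\langle\hat S_Ru_R\rangle$, because
$\kappa\neq0$. The $S$-wave rate gives
$n=\langle|\hat S_L|^2+|\hat S_R|^2\rangle$. For $0\le\nu\le n$ set
\begin{equation}
Q_L=\frac{w_Lw_L^\dagger}{\nu},\qquad
Q_R=\frac{w_Rw_R^\dagger}{n-\nu},\qquad
E=\langle G\rangle-Q_L-Q_R ,
\end{equation}
with $Q_\chi=0$ if $w_\chi=0$. A value of $\langle\AT1\rangle$ is compatible
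with $\langle G\rangle$, $w_L$, $w_R$ and $n$ if and only if there is a $\nu$
with $E\ge0$ and
\begin{equation}\label{interval}
\Big|\langle J_T\rangle\langle\AT1\rangle+2\re(Q_L-Q_R)_{12}\Big|
\le2\sqrt{E_{11}E_{22}-(\im E_{12})^2}\,.
\end{equation}

For necessity, take $\nu=\langle|\hat S_L|^2\rangle$. The Cauchy--Schwarz
inequality gives $\langle u_\chi u_\chi^\dagger\rangle=Q_\chi+E_\chi$ with
$E_\chi\ge0$ and $E_L+E_R=E$. The possible differences $E_L-E_R$ are the
matrices $E^{1/2}WE^{1/2}$ with $-1\le W\le1$. Hence
$\tr\sigma_1(E_L-E_R)$ fills a symmetric interval, whose half-width is the
trace norm of $E^{1/2}\sigma_1E^{1/2}$. This matrix has trace $2\re E_{12}$ and
determinant $-\det E$, so its trace norm is the right side of
Eq.~(\ref{interval}).

For sufficiency, divide the bin into three parts. On the first, take constant
amplitudes that reproduce $\nu$, $n-\nu$, $w_\chi$ and $Q_\chi$. On the other
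two, take $\hat S_\chi=0$ and $u_\chi$ along the eigenvectors of $E_\chi$. This
realizes any choice of $E_L$ and $E_R$.

For a bin of zero width,
$E=M\,{\rm diag}\big(1-|\hat S_L|^2/\nu,\;1-|\hat S_R|^2/(n-\nu)\big)M^\dagger$.
If $\hat S_L\hat S_R\neq0$, positivity forces $E=0$ and the interval shrinks to
a point.

\medskip
{\bf Amplitudes at the pole.} Here we drop the shape and causality assumptions.
Let the $P$-wave amplitudes $A_{i\chi}(s)$ and the $S$-wave amplitudes
$S_\chi(s)$ be meromorphic on a connected open set that is symmetric under
complex conjugation and meets the physical axis. Suppose that their only
singularity there is a simple pole of the $P$ wave at a non-real point $s_*$,
with residues $b_{i\chi}$.

Write $F^\#(s)=F(s^*)^*$ for any function $F$, and put
$u_L=(A_{\|L},A_{\perp L})\tp$ and $u_R=(A_{\|R}^\#,-A_{\perp R}^\#)\tp$. The
functions
\begin{equation}
G=u_L(u_L^\#)\tp+u_R(u_R^\#)\tp,\qquad
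y=u_LA_{0L}^\#+u_RA_{0R},\qquad
z=u_LS_L^\#+u_RS_R
\end{equation}
are measured on the physical axis, so they are determined on the whole set. At
$s_*$ only $u_L$, $u_R^\#$ and $A_{0\chi}$ are singular. With
$e_L=(b_{\|L},b_{\perp L})\tp$ and $e_R=(b_{\|R},-b_{\perp R})\tp$, the
residues at $s_*$ are
\begin{equation}
\Res z=S_L^\#(s_*)\,e_L,\qquad \Res z^\#=S_R^\#(s_*)\,e_R .
\end{equation}
If both $S_\chi^\#(s_*)$ are nonzero, these fix the directions of $e_L$ and
$e_R$, and hence the two helicity ratios.

Next put $M_1=(e_L,u_R(s_*))$ and $M_2=(u_L^\#(s_*),e_R)$. Then
\begin{equation}
\Res G=M_1M_2\tp,\qquad
\Res y=M_1\begin{pmatrix}A_{0L}^\#(s_*)\\b_{0R}\end{pmatrix},\qquad
\Res y^\#=M_2\begin{pmatrix}b_{0L}\\A_{0R}^\#(s_*)\end{pmatrix}.
\end{equation}
If $\Res G$ is invertible, it follows that
\begin{equation}
b_{0L}=(\Res y^\#)\tp(\Res G)^{-1}e_L,\qquad
b_{0R}=e_R\tp(\Res G)^{-1}\Res y .
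\end{equation}
Each of the three-vectors $b_L$ and $b_R$ is thus known up to a complex factor.
The axial residue $(b_R-b_L)/2$ is proportional to $(1,r,x)$, with the form
factors evaluated at the pole, and it lies in their span. Therefore
\begin{equation}
r=\frac{b_{0L}b_{\perp R}-b_{\perp L}b_{0R}
 +x\,(b_{\perp L}b_{\|R}-b_{\|L}b_{\perp R})}
 {b_{0L}b_{\|R}-b_{\|L}b_{0R}}\,,
\end{equation}
in which the two unknown factors cancel. The denominator is nonzero for
$R_\|\neq R_0$. The coefficient of $x$ is proportional to $R_\perp-R_\|$, which
vanishes in the SM at leading order.

\end{document}
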